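\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\HH}{\opname{HH}}
\newcommand{\per}{\opname{per}}
\newcommand{\add}{\opname{add}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\vect}{\opname{vect}}
\newcommand{\cone}{\opname{cone}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\Bun}{\opname{Bun}}
\newcommand{\ch}{\opname{char}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mc}{\mathcal{C}}
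\newcommand{\md}{\mathcal{D}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the recognition of cluster categories of weighted projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc_\X$ be the cluster category of a weighted projective line $\X$ over an algebraically closed field $K$. Fu and Geng conjectured that every algebraic $2$-Calabi-Yau category which has a $2$-CY tilted algebra in common with $\mc_\X$ is triangle equivalent to $\mc_\X$. We settle this conjecture for all $K$ and all $\X$. It is true if $\ch K\neq 2$. If $\ch K=2$, it is true exactly when $\X$ has at most two weights or has weight type $(2,p,q)$, $(3,3,3)$, $(2,2,2,p)$ or $(2,2,2,2,2)$. For generalized cluster categories of Jacobi-finite quivers with potentials, it is true without exception.
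\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The additive categorification of cluster algebras takes place in $\Hom$-finite $2$-Calabi-Yau ($2$-CY) triangulated categories with cluster-tilting objects. Three families of such categories concern us here:
\begin{itemize}
\item the cluster categories of acyclic quivers, due to Buan-Marsh-Reineke-Reiten-Todorov \cite{BMRRT};
\item Amiot's generalized cluster categories $\mc_{(Q,W)}$ of Jacobi-finite quivers with potentials \cite{A09};
\item the cluster categories $\mc_\X$ of weighted projective lines, investigated by Barot-Kussin-Lenzing \cite{BKL}.
\end{itemize}
Endomorphism algebras of cluster-tilting objects are known as {\it $2$-CY tilted algebras}, and one would like to know when such an algebra determines the ambient category. Keller and Reiten \cite{KR08} proved that it does if the algebra is hereditary and the category is algebraic. Fu and Geng \cite{FG} proposed the following analogue.

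\begin{conjecture*}
Let $\mc$ be an algebraic $2$-CY category over an algebraically closed field $K$, and $T$ a cluster-tilting object of $\mc$. If $\End_\mc(T)$ is isomorphic to a $2$-CY tilted algebra of $\mc_\X$, then $\mc$ is triangle equivalent to $\mc_\X$.
\end{conjecture*}

They proved it under two further assumptions \cite[Thm 1.1]{FG}: that $\mc=\mc_{(Q,W)}$ for a non-degenerate potential $W$, and that $\X$ is tubular or has at most three weights. For a general $\mc$, it is known that $\mc$ can be recovered from a non-positive dg algebra whose zeroth cohomology is $\End_\mc(T)$, see Kalck-Yang \cite{KaY}, Hanihara \cite{Han} and Tomonaga \cite{Tom}. In characteristic zero, Keller-Liu \cite{KL} and Tomonaga \cite{Tom} showed that this is a Ginzburg dg algebra if an enhancement of $\mc$ carries a Calabi-Yau structure. These results do not decide whether the dg algebra is determined by its zeroth cohomology.

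Our main result settles the conjecture. The answer depends on the characteristic.

\begin{theorem}[Theorems \ref{t:odd}, \ref{t:tubular} and \ref{t:wild}]\label{t:main1}
Let $\X$ be a weighted projective line over an algebraically closed field $K$.
\begin{enumerate}
\item Assume that $\ch K\neq 2$, or that $\X$ has at most two weights, or that the weight type of $\X$ is one of
\[(2,p,q),\qquad (3,3,3),\qquad (2,2,2,p),\qquad (2,2,2,2,2).\]
Let $\mc$ be an algebraic $2$-CY category, and let $T\in\mc$ and $M\in\mc_\X$ be cluster-tilting objects with isomorphic endomorphism algebras. Then there is a triangle equivalence $\mc\to\mc_\X$ which sends $T$ to $M$.
\item In every other case, there is an algebraic $2$-CY category which has the same $2$-CY tilted algebras as $\mc_\X$ and is not triangle equivalent to $\mc_\X$.
\end{enumerate}
\end{theorem}

For instance, the conjecture fails for the weight type $(3,3,4)$ in characteristic two. The counterexamples do not come from potentials. Indeed, the theorem of Fu and Geng holds without non-degeneracy and without any restriction on $\X$.

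\begin{theorem}[Theorem \ref{t:qp}]\label{t:main2}
Let $K$ have any characteristic, let $\X$ be any weighted projective line, and let $(Q,W)$ be a Jacobi-finite quiver with potential. If $\mc_{(Q,W)}$ and $\mc_\X$ have a $2$-CY tilted algebra in common, then they are triangle equivalent.
\end{theorem}

We show that the dg algebra of $(\mc,T)$ is a deformation of a $3$-Calabi-Yau completion. The deformation is trivial if a single obstruction class vanishes. This class lies in a space dual to $\Hom(\co,\co(3\vec\omega))$, and a change of choices alters it by twice an arbitrary element. In characteristic two the class survives. It then twists the suspension functor, and the twist is visible in the triangulated category exactly when $\X$ is wild. The dg model comes from the works cited above, and our use of the Calabi-Yau property follows the pattern of \cite{KR08}. Other borrowed arguments are credited where they occur.

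Section \ref{s:prelim} fixes notation, and Section \ref{s:hh} computes the Hochschild cohomology that we need. In Section \ref{s:odd} we construct the obstruction class and prove the conjecture for $\ch K\ne2$. Section \ref{s:two} contains the positive results in characteristic two, including Theorem \ref{t:main2}. The counterexamples are given in Section \ref{s:wild}.

Throughout, $K$ is algebraically closed, all categories and functors are $K$-linear, and $\D=\Hom_K(-,K)$. Modules are right modules. For a dg algebra $B$, we write $\md(B)$ for its derived category and $\per B$ for its perfect derived category. Tensor products of objects of derived categories are derived.

\section{Preliminaries}\label{s:prelim}

\subsection{$2$-CY categories and quivers with potentials}
As in \cite{KR08}, a {\it $2$-CY category} is a $\Hom$-finite triangulated category with split idempotents which admits bifunctorial isomorphisms $\Hom(X,Y)\cong\D\Hom(Y,X[2])$. It is {\it algebraic} if it is the homotopy category of a pretriangulated dg category. No Calabi-Yau structure on the dg category is assumed, and none is claimed for the counterexamples.

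An object $T$ is {\it cluster-tilting} if $\add T=\{X\mid \Hom(T,X[1])=0\}$. In this case every object is the cone of a morphism in $\add T$, and every finite dimensional $\End(T)$-module has the form $\Hom(T,X)$ \cite{KR07}.

Quivers with potentials are taken in the sense of \cite{DWZ}, so they have no loops but may have $2$-cycles. If $(Q,W)$ is Jacobi-finite, then $\mc_{(Q,W)}$ is an algebraic $2$-CY category, and the Jacobian algebra $J(Q,W)$ is one of its $2$-CY tilted algebras \cite[Thm 3.5]{A09}. Neither changes under right equivalence or under passage to the reduced part \cite[Section 2]{KY}.

\subsection{Weighted projective lines}
We refer to \cite{GL}. Let $\X$ have weights $p_1,\dots,p_t\geq2$. Put $\mh=\coh\X$ and $\md=\md^b(\mh)$. The category $\mh$ is hereditary, and $\D\Ext^1(X,Y)\cong\Hom(Y,\tau X)$, where $\tau$ is the grading shift by $\vec\omega=(t-2)\vec c-\sum\vec x_i$. We normalize the degree by $\deg\co(\vec c)=1$, write $\mu$ for the slope, and put
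\[\kappa=\deg\co(\vec\omega)=t-2-\sum 1/p_i.\]
Then $\X$ is tubular if $\kappa=0$ and wild if $\kappa>0$.

Write $H^0(\vec x)=\Hom(\co,\co(\vec x))$. If $\vec x=k\vec c+\sum k_i\vec x_i$ with $0\le k_i<p_i$, this space has dimension $\max(0,k+1)$. Hence
\begin{equation}\label{e:h}
h:=\dim H^0(3\vec\omega)=\max\Bigl(0,\ \sum_{i=1}^t\min(p_i-1,2)-5\Bigr).
\end{equation}
Thus $h=0$ if and only if $t\le2$ or the weight type is $(2,p,q)$, $(2,2,2,p)$ or $(2,2,2,2,2)$. If $h>0$, then $\X$ is wild or has type $(3,3,3)$.

\subsection{The cluster category $\mc_\X$}\label{ss:cx}
The cluster category is the orbit category $\mc_\X=\md/\tau^{-1}[1]$. As a $K$-category it is equivalent to the square zero extension $\mh\ltimes J$ of $\mh$ by the bimodule
\[J(X,Y)=\Ext^1(X,\tau^{-1}Y),\]
and its cluster-tilting objects are the tilting objects of $\mh$ \cite[Props 2.1 and 2.3]{BKL}.

Fix a basic tilting object $M\in\mh$. The algebra $A=\End_\mh(M)$ has global dimension at most two, and its quiver $Q_A$ is acyclic. We identify $\md$ with $\per A$. Let $\theta=\RHom_A(\D A,A)[2]$. This is an invertible complex of bimodules, and $\theta X:=X\otimes_A\theta\cong\tau^{-1}X[1]$. Its tensor powers $\theta^k$, $k\geq1$, have cohomology in degrees $\le 1-k$. We have $J(X,Y)=\Hom_\md(X,\theta Y)$ and
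\[\Lambda:=\End_{\mc_\X}(M)=A\ltimes H^0(\theta).\]

Let $l\subset A$ be the span of the vertex idempotents. Choose a system of minimal relations for $A$. Since $A$ has global dimension at most two, it has a cofibrant resolution $R$ which is freely generated over $l$ by the arrows of $Q_A$ and by one element $r^*$ of degree $-1$ for each relation $r$, with $dr^*=r$. We identify the derived categories of (bi)modules over $R$ and $A$. If $\Theta$ is a semifree $R$-bimodule representing $\theta$, the tensor algebra $\Pi=T_R(\Theta)$ is the $3$-Calabi-Yau completion of $A$.

Let $\tilde Q_A$ be obtained from $Q_A$ by adding, for each relation $r$, an arrow $\rho_r$ in the opposite direction. Put $W_A=\sum r\rho_r$.

\begin{lemma}[{\cite[Thm 7.1]{K05}, \cite[Section 4]{A09}, \cite[Thm 6.12]{K11}}]\label{l:known}
We have $H^0(\Pi)\cong J(\tilde Q_A,W_A)\cong\Lambda$. There are triangle equivalences
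\[\mc_\X\cong\per\Pi/\thick(A)\cong\mc_{(\tilde Q_A,W_A)},\]
the first of which sends $M$ to $\Pi$.
\end{lemma}

\section{Hochschild cohomology of weighted projective lines}\label{s:hh}

For complexes of $A$-bimodules we put $\Hom^n(P,P')=\Hom_{\md(A^e)}(P,P'[n])$, so that $\HH^n(A,P)=\Hom^n(A,P)$. Tensor products of homogeneous morphisms obey the Koszul sign rule.

\subsection{Restriction to subcategories}
Let $\ms\subset\mh$ be a full additive subcategory. Recall that $\HH^1(\ms,J)$ is the space of derivations $\ms\to J$ modulo inner derivations.

\begin{lemma}\label{l:res}
Suppose that $\ms$ is closed under extensions and direct summands, and that $\thick(\ms)=\md$. Then restriction is an isomorphism
\[\HH^n(A,P)\xrightarrow{\ \sim\ }\HH^n\bigl(\ms,\RHom_A(-,-\otimes_AP)\bigr)\]
for all $n$ and $P$.
\end{lemma}
\begin{proof}
This is a standard argument, cf.\ \cite{LV}. The exact category $\ms$ has the same $\Hom$ and $\Ext^1$ as $\mh$. Since $\Ext^1(X,-)$ is right exact, the higher extension groups of $\ms$ vanish. So $\md^b(\ms)\to\md$ is fully faithful, and up to direct summands $\md$ is a Verdier quotient of the homotopy category $K^b(\ms)$. The dg functor from $\ms$ to the enhancement $\md_{dg}$ is therefore a homological epimorphism, that is, $\md_{dg}\otimes^L_\ms\md_{dg}\cong\md_{dg}$. By adjunction, $\ms$ and $\md_{dg}$ have the same Hochschild cohomology with coefficients in any $\md_{dg}$-bimodule. Finally, $\md_{dg}$ is Morita equivalent to $A$.
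\end{proof}

For $X,Y\in\mh$, the complex $\RHom(X,\theta Y)$ has cohomology $\Hom(X,\tau^{-1}Y)$ in degree $-1$ and $J(X,Y)$ in degree $0$. Projection onto the latter gives, for any $\ms$, a map
\[r_\ms:\HH^1(A,\theta)\to\HH^1(\ms,J).\]
It is bijective if $\ms$ is as in Lemma \ref{l:res} and $\Hom(\ms,\tau^{-1}\ms)=0$.

Up to sign, $r_\ms$ has the usual description as a connecting map. Complete $\eps\in\HH^1(A,\theta)$ to a triangle $\theta\to P\to A\xrightarrow{\eps}\theta[1]$. Since $\mh$ is hereditary, $X\otimes P\to X$ has a section $s_X$ for each $X\in\ms$. Then $r_\ms(\eps)$ is the class of the derivation
\begin{equation}\label{e:r}
(a:X\to Y)\longmapsto s_Ya-(a\otimes1)s_X\in\Hom(X,\theta Y).
\end{equation}

\subsection{Powers of $\theta$}
Put $N=\theta[-1]$. This bimodule induces $\tau^{-1}$.

\begin{lemma}\label{l:vanish}
\begin{enumerate}
\item We have $\Hom^n(N^i,N^j)=0$ unless $0\le n\le2$, and $\Hom^0(N^i,N^j)=H^0((i-j)\vec\omega)$. Every $\eta\in\Hom^0(N^i,N^j)$ satisfies $1_N\otimes\eta=\eta\otimes1_N$.
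\item The space $\Hom^1(\theta,\theta^2)=\HH^1(A,\theta)\otimes 1_\theta$ has dimension $h$. Moreover, $\Hom^n(\theta,\theta^k)=0$ if $n+k\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{l:res} for $\ms=\mh$, the groups $\Hom^n(N^i,N^j)$ vanish for $n<0$, and $\Hom^0(N^i,N^j)$ is the space of natural transformations $\tau^{-i}\to\tau^{-j}$ on $\mh$. Such a transformation is determined by its value on $\co$, because every sheaf is a quotient of a sum of line bundles which embed in $\co$. So it is multiplication by an element of $H^0((i-j)\vec\omega)$. In particular it commutes with grading shifts, which gives $1_N\otimes\eta=\eta\otimes1_N$.

The Serre functor of $\per A^e$ is $\D A\otimes_A-\otimes_A\D A$, and $\D A=N^{-1}[1]$. Thus composition is a perfect pairing
\begin{equation}\label{e:serre}
\Hom^{2-n}(N^j,N^{i-2})\times\Hom^n(N^i,N^j)\to\Hom^2(N^i,N^{i-2})\cong K.
\end{equation}
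This gives the vanishing for $n>2$, and it shows that $\HH^2(A,N)\cong\D H^0(3\vec\omega)$. Part (2) follows, since $\Hom^n(\theta,\theta^k)\cong\HH^{n+k-1}(A,N^{k-1})$.
\end{proof}

The dependence on the characteristic comes from the sign in the next lemma.

\begin{lemma}\label{l:sign}
There is a scalar $\zeta\in K^\times$ such that
\[1_\theta\otimes\eps=-\zeta\,\eps\otimes1_\theta\qquad\text{for all }\eps\in\HH^1(A,\theta).\]
It satisfies $\zeta^m=1$ for every $m\ge1$ with $H^0(m\vec\omega)\neq0$. In particular, $\zeta^3=1$ if $h>0$, and $\zeta=1$ if $\X$ is wild.
\end{lemma}
\begin{proof}
For $g\in\Hom^n(N^i,N^j)$ with $i,j\geq 0$, define $g^\sharp$ by $g^\sharp\otimes1_N=1_N\otimes g$. The map $g\mapsto g^\sharp$ is bijective. It commutes with composition and with $-\otimes1_N$, and it is the identity in degree zero by Lemma \ref{l:vanish}. It acts on the line $\Hom^2(N^2,A)$ by a scalar $\zeta$. By \eqref{e:serre}, it acts by $\zeta$ on every $\Hom^2(N^2,N^j)$, hence also on $\HH^2(A,N)$.

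Let $0\ne\eta\in\Hom^0(N^m,A)$, and choose $g\in\Hom^2(N^2,N^m)$ with $\eta g\ne0$. The interchange law gives
\begin{align*}
\eta\otimes g&=(\eta\otimes1_{N^m})(1_{N^m}\otimes g)=\zeta^m\,(\eta g)\otimes1_{N^m},\\
g\otimes\eta&=(1_{N^m}\otimes\eta)(g\otimes1_{N^m})=(\eta g)\otimes1_{N^m}.
\end{align*}
It also gives $\eta\otimes g=g(\eta\otimes1_{N^2})=g(1_{N^2}\otimes\eta)=g\otimes\eta$. Hence $\zeta^m=1$. If $\X$ is wild, this applies to all large $m$, so $\zeta=1$.

Finally, let $s:N\to\theta$ be the canonical isomorphism of degree $-1$. Write $\eps=sg$ with $g\in\HH^2(A,N)$. Since $s$ and $\eps$ are odd and $g$ is even,
\[(\eps\otimes1_\theta)s=(s\otimes s)(g\otimes1_N),\qquad(1_\theta\otimes\eps)s=-(s\otimes s)(1_N\otimes g).\]
The first assertion follows.
\end{proof}

\section{Cluster category $\mc_\X$ and algebraic $2$-CY categories}\label{s:odd}

\subsection{Deformations of the Calabi-Yau completion}
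By a {\it deformation} we mean a dg algebra $\Gamma$ with the following properties.
\begin{itemize}
\item As a graded algebra, $\Gamma=T_R(\Theta)$, where $\Theta=R\otimes_lG\otimes_lR$ for an $l$-bimodule $G$ in non-positive degrees.
\item $R$ is a dg subalgebra, and $I=\bigoplus_{k\ge1}\Theta^{k}$ is a dg ideal.
\item The dg bimodule $\Theta=I/I^2$ represents $\theta$.
\item The ideal $H^0(I)$ of $H^0(\Gamma)$ is nilpotent.
\end{itemize}
The differential has the form $d_0+d_1+\cdots$, where $d_k$ raises the tensor degree by $k$, and $(T_R(\Theta),d_0)$ is $\Pi$. We put
\[\mc(\Gamma)=\per\Gamma/\thick(A),\]
which makes sense by part (2) of the next lemma.

\begin{lemma}\label{l:def}
Let $\Gamma$ be a deformation.
\begin{enumerate}
\item The cohomology of $I^k$ lies in degrees $\le1-k$, for $k\geq1$.
\item For $X\in\md$, the projection $X\otimes_RI\to\theta X$ has a section $s_X$ in $\md(R)$. It induces an isomorphism $\theta X\otimes_R\Gamma\cong X\otimes_RI$ in $\md(\Gamma)$. In particular, $I$ and $A$ lie in $\per\Gamma$.
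\item For $P,P'\in\per\Gamma$ we have $\Hom_{\mc(\Gamma)}(P,P')=\varinjlim_n\Hom_{\md(\Gamma)}(P\otimes_\Gamma I^n,P')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The right $\Gamma$-module $I^k$ is free on generators of non-positive degree, hence semifree. So $I^k\otimes^L_\Gamma A\cong\theta^k$. If $H^m(I^k)$ is its top non-zero cohomology, then $H^m(\theta^k)=H^m(I^k)\otimes_{H^0(\Gamma)}A$. This is non-zero because $H^0(I)$ is nilpotent. Thus $m\le1-k$.

(2) We may assume $X\in\mh$. For $k\ge2$ we have $\Hom(\theta X,\theta^kX[1])=\Ext^k(X,\tau^{1-k}X)=0$. By (1) and d\'evissage, $\Hom(\theta X,X\otimes I^2[1])=0$, so $s_X$ exists. The induced morphism is an isomorphism on the subquotients of the $I$-adic filtrations. By (1) it is an isomorphism.

(3) The cone of $P\otimes I^n\to P$ lies in $\thick(A)$. By (1), for each $L\in\thick(A)$ we have $\Hom(P\otimes I^n,L)=0$ when $n\gg0$. So these morphisms are cofinal among the denominators ending in $P$.
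\end{proof}

\begin{proposition}\label{p:model}
Let $\mc$ be an algebraic $2$-CY category and $T$ a cluster-tilting object with $\End_\mc(T)\cong\Lambda$. Then there are a deformation $\Gamma$ and a triangle equivalence $\mc(\Gamma)\to\mc$ which sends $\Gamma$ to $T$.
\end{proposition}
\begin{proof}
Decompose $T$ according to the vertex idempotents of $\Lambda$. Let $B$ be the dg endomorphism algebra of the corresponding direct sum in an enhancement. It is an $l$-algebra, and $\mc\cong\per B$. Let $\Gamma'$ be the truncation of $B$ in degrees $\le0$. We have $H^0(\Gamma')=\Lambda$ and $H^1(B)=0$. The $2$-CY property gives an isomorphism of $\Lambda$-bimodules $H^2(B)\cong\D\Lambda$. We regard $A$ as a $\Gamma'$-module through $\Lambda\to A$.

\smallskip
{\it Step 1: $A\in\per\Gamma'$, $A\otimes_{\Gamma'}B=0$, and $\RHom_{\Gamma'}(A,\Gamma')\cong\D A[-3]$ as bimodules.}

For $X\in\mc$, let $X^\wedge$ be the truncation of $\RHom(T,X)$ in degrees $\le0$. If $X$ is the cone of a morphism $T_1\to T_0$ in $\add T$, then $X^\wedge$ is the cone of $T_1^\wedge\to T_0^\wedge$, since $H^1(B)=0$. Hence the counit $X^\wedge\otimes_{\Gamma'}B\to X$ is invertible. Choose $X$ with $\Hom(T,X)\cong A$. The triangle
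\[(X[-1])^\wedge[1]\to X^\wedge\to A\to\]
shows that $A\otimes_{\Gamma'}B=0$, and that $A$ is an iterated extension of objects of $\add\Gamma'[i]$ with $0\le i\le3$. So $\RHom_{\Gamma'}(A,\Gamma')$ has no cohomology above degree $3$.

We also get $\RHom_{\Gamma'}(A,B)=0$. The cone of $\Gamma'\to B$ has its lowest cohomology $\D\Lambda$ in degree $2$. Hence $\RHom_{\Gamma'}(A,\Gamma')$ has no cohomology below degree $3$, and its cohomology in degree $3$ is $\Hom_\Lambda(A,\D\Lambda)=\D A$.

\smallskip
{\it Step 2: the cone of $A\to\RHom_{\Gamma'}(A,A)$ is $\D A[-3]$ in $\md(A^e)$.}

By Step 1 there are isomorphisms of $A$-bimodules
\[\RHom_{\Gamma'}(A,A)\cong A\otimes^L_{\Gamma'}\D A[-3]\cong(\D\RHom_{\Gamma'}(A,A))[-3].\]
The cohomology vanishes in negative degrees and equals $A$ in degree $0$. In degree $1$ it is $\Ext^1_\Lambda(A,A)$. This is a quotient of
\[\Hom_A(H^0(\theta),A)=\Hom_\md(\theta,A)=\Ext^{-2}_A(A,\D A)=0.\]
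The duality now determines the remaining degrees.

\smallskip
{\it Step 3: construction of $\Gamma$.}

The inclusion $A\subset\Lambda$ lifts to a morphism of dg $l$-algebras $R\to\Gamma'$. Indeed, lift the arrows arbitrarily, and note that the relations are then boundaries. The fibre product $\Gamma'\times_AR$ is quasi-isomorphic to $\Gamma'$ and has $R$ as a retract. Resolve it by freely adjoining to $R$ generators of non-positive degree which map to the kernel of the retraction. This yields a quasi-isomorphism $\Gamma=T_R(\Theta)\to\Gamma'$, where $\Gamma$ has all the properties of a deformation except possibly $\Theta\cong\theta$.

Apply $\RHom_\Gamma(-,R)$ to the triangle $I\to\Gamma\to R\to$. Since $I\otimes_\Gamma R=\Theta$, Step 2 gives $\RHom_R(\Theta,R)\cong\D A[-2]$ as bimodules. By Step 1, $\Theta$ is perfect as a right module. Dualizing again, we obtain $\Theta\cong\theta$.

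\smallskip
{\it Step 4: the equivalence.}

By Step 1, the functor $-\otimes_\Gamma B$ induces $\mc(\Gamma)\to\per B$. Let $P,P'\in\per\Gamma$. The cone of $P'\to P'\otimes_\Gamma B$ has cohomology bounded below. By Lemma \ref{l:def}(1), for $n\gg0$ we have
\[\Hom_\Gamma(P\otimes I^n,P')=\Hom_\Gamma(P\otimes I^n,P'\otimes B)=\Hom_B(P\otimes B,P'\otimes B).\]
So the functor is fully faithful by Lemma \ref{l:def}(3). It is dense because every object of $\mc$ is the cone of a morphism in $\add T$.
\end{proof}

\subsection{The obstruction class}
Let $\Gamma$ be a deformation, and let $f:R\to\Gamma$ be a morphism of dg $l$-algebras which agrees with the inclusion modulo $I$. Then $f$ makes $I$ into an $R$-bimodule. The induced structure on $I^k/I^{k+1}=\Theta^k$ does not depend on $f$. Let
\[o(f)\in\Hom^1(\theta,\theta^2)\]
be the class of the extension $0\to I^2/I^3\to I/I^3\to I/I^2\to0$. Here we represent the class of an extension of dg bimodules by $[d,\sigma]$, where $\sigma$ is a section of graded bimodules. When $f$ is the inclusion, $o(f)$ is represented by $d_1$, and we denote it by $o(\Gamma)$.

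\begin{lemma}\label{l:obs}
\begin{enumerate}
\item If $o(f)=0$ for some $f$, then there is a triangle equivalence $\mc_\X\to\mc(\Gamma)$ which sends $M$ to $\Gamma$.
\item For each $\eps\in\HH^1(A,\theta)$ there is an $f$ with $o(f)=o(\Gamma)+\eps\otimes1_\theta-1_\theta\otimes\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The bimodule $\theta$ is perfect. So Lemmas \ref{l:vanish}(2) and \ref{l:def}(1) give $\Hom^1(\theta,I^3)=0$, and $\Hom^1(\theta,I^2)\to\Hom^1(\theta,\theta^2)$ is injective. Hence $I\to\Theta$ has a section up to homotopy, for the bimodule structure given by $f$. Together with $f$, this section defines a morphism of dg algebras $\Pi\to\Gamma$. It is a quasi-isomorphism on each subquotient $\Theta^k$, hence a quasi-isomorphism by Lemma \ref{l:def}(1). Now apply Lemma \ref{l:known}.

(2) The kernel $\Omega$ of the multiplication $R\otimes_lR\to R$ is a semifree bimodule. Since $H^1(\theta)=0$, the class $\eps$ is the push-out of
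\begin{equation}\label{e:omega}
0\to\Omega\to R\otimes_lR\to R\to0
\end{equation}
along a chain map $\Omega\to\Theta$. This map has the form $x\otimes1-1\otimes x\mapsto\partial(x)$, where $\partial:R\to\Theta$ is an $l$-linear derivation of degree $0$ commuting with $d_0$.

Put $f(a)=a+\partial(a)$ for each arrow $a$. For a relation $r$, the element $f(r)-d(r^*+\partial(r^*))$ lies in $I^2$ and has degree $0$. As $H^0(I^2)=0$, it equals $dz$ for some $z\in I^2$. Put $f(r^*)=r^*+\partial(r^*)+z$. This defines $f$, and $f(x)\equiv x+\partial(x)$ modulo $I^2$ for all $x\in R$.

For $x,y\in R$ and $g\in G$, set $D_L(xgy)=\partial(x)gy$ and $D_R(xgy)=xg\partial(y)$. Using the section $xgy\mapsto f(x)gf(y)$ of $I/I^3\to\Theta$, we see that $o(f)$ is represented by
\[d_1+[d_0,D_L]+[d_0,D_R].\]

Tensor \eqref{e:omega} with $\Theta$ on the right. The surjection $R\otimes_l\Theta\to\Theta$ has the graded bimodule section $xgy\mapsto x\otimes gy$. It differs from the chain map $m\mapsto1\otimes m$ by $xgy\mapsto(x\otimes1-1\otimes x)gy$. Hence $\eps\otimes1_\theta$ is represented by $[d_0,D_L]$.

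Now tensor \eqref{e:omega} with $\Theta$ on the left. The section $xgy\mapsto xg\otimes y$ differs from the chain map $m\mapsto m\otimes1$ by $xgy\mapsto-xg(y\otimes1-1\otimes y)$. Hence $1_\theta\otimes\eps$ is represented by $-[d_0,D_R]$. This proves (2).
\end{proof}

\begin{theorem}\label{t:odd}
Assume that $\ch K\ne2$ or $h=0$. Let $\mc$ be an algebraic $2$-CY category with a cluster-tilting object $T$ such that $\End_\mc(T)\cong\End_{\mc_\X}(M)$. Then there is a triangle equivalence $\mc\to\mc_\X$ which sends $T$ to $M$.
\end{theorem}
\begin{proof}
By Proposition \ref{p:model}, we may assume $\mc=\mc(\Gamma)$ and $T=\Gamma$. If $h=0$, then $o(\Gamma)=0$ by Lemma \ref{l:vanish}(2). Otherwise $\ch K\neq2$ and $\zeta^3=1$, so $1+\zeta\ne0$. By Lemmas \ref{l:sign} and \ref{l:obs}(2), every class $o(\Gamma)+(1+\zeta)\,\eps\otimes1_\theta$ has the form $o(f)$. One of these classes is zero. In both cases Lemma \ref{l:obs}(1) applies.
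\end{proof}

Taking $M$ basic is no restriction, since the endomorphism algebra records the multiplicities of the indecomposable summands.

\section{Cluster category $\mc_\X$ in characteristic two}\label{s:two}

In this section and the next we assume $\ch K=2$, so that no signs occur.

\subsection{The category $\mc(\Gamma)$}
We denote the suspension functor of $\mc_\X=\mh\ltimes J$ again by $\tau$. A derivation $\delta:\mh\to J$ defines an automorphism $1+\delta$ of $\mh\ltimes J$, which fixes the objects and the ideal $J$ and sends a morphism $a$ of $\mh$ to $a+\delta(a)$. If $\delta$ is inner, then $1+\delta$ is isomorphic to the identity functor.

\begin{proposition}\label{p:structure}
Let $\Gamma$ be a deformation, and write $o(\Gamma)=\eps\otimes1_\theta$.
\begin{enumerate}
\item There is an equivalence of $K$-categories $\mh\ltimes J\to\mc(\Gamma)$ which sends $M$ to $\Gamma$. Under it, the suspension of $\mc(\Gamma)$ becomes $(1+\delta)\tau$, where $\delta$ is a derivation of class $r_\mh(\eps)$.
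\item If $r_\mh(\eps)=0$, then there is a triangle equivalence $\mc_\X\to\mc(\Gamma)$ which sends $M$ to $\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F=-\otimes_R\Gamma:\md\to\mc(\Gamma)$. By Lemma \ref{l:def}(2), the sections $s_X$ induce isomorphisms $\xi_X:F\theta X\to FX$.

\smallskip
{\it Step 1: morphisms.}

By the same lemma, $Y\otimes I^k\cong\theta^kY\oplus(Y\otimes I^{k+1})$ in $\md(R)$. So the space
\[\Hom_\Gamma(X\otimes\Gamma,Y\otimes\Gamma)=\Hom_R(X,Y\otimes\Gamma)\]
has a finite filtration with subquotients $\Hom_\md(X,\theta^kY)$, $k\ge0$. These filtrations are compatible with composition, and leading terms compose as in the orbit category $\md/\theta$. The leading term of $\xi_X$ is $1_{\theta X}$, in filtration degree one. Conjugation by the morphisms $\xi$ is induced by $-\otimes_\Gamma I$, and it acts on leading terms by $\theta$.

By Lemma \ref{l:def}(3), $\Hom(FX,FY)$ is the colimit of the spaces $\Hom_\Gamma(\theta^nX\otimes\Gamma,Y\otimes\Gamma)$ along composition with $\xi$. It therefore inherits a finite filtration with subquotients $\Hom_\md(X,\theta^kY)$, $k\in\mathbb Z$. The associated graded category is $\md/\theta$, compatibly with the suspension.

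For $X,Y\in\mh$, only $k=0,1$ contribute. Hence
\[a+b\longmapsto F(a)+\xi_YF(b),\qquad a\in\Hom_\mh(X,Y),\ b\in J(X,Y),\]
is a fully faithful functor $\mh\ltimes J\to\mc(\Gamma)$. It does not depend on the choice of the $s_X$. From now on we omit $F$.

\smallskip
{\it Step 2: the suspension.}

For $a:X\to Y$ in $\mh$, write $\xi_Y\theta(a)\xi_X^{-1}=a+\delta(a)$ with $\delta(a)\in J(X,Y)$. Then $\delta$ is a derivation. The morphism $\theta(\delta(a))\in\Hom_\md(\theta X,\theta^2Y)$ is the reduction of $s_Y\theta(a)-(a\otimes1)s_X$ modulo $I^3$. By \eqref{e:r}, the class of $\delta$ is $r_\mh(\eps)$. Changing the $s_X$ changes $\delta$ by an arbitrary inner derivation.

Identify $X[1]=\theta\tau X$ with $\tau X$ by means of $\xi_{\tau X}$. The suspension then sends $a$ to $\tau a+\delta(\tau a)$. On $J$ it is determined by leading terms, so it agrees there with $\tau$. Thus it equals $(1+\delta)\tau$.

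\smallskip
{\it Step 3: triangles.}

Let $u=u_0+u_1:X\to Y$ be a morphism of $\mh\ltimes J$. We show that its cone lies in $\mh$. We also show that, if $\delta=0$, then $u$ lies in a distinguished triangle whose description does not involve $\Gamma$.

We work in the dg enhancements, where $F$ and $\theta$ are dg functors. A square of closed morphisms with vertical sides $a,a'$, which commutes up to a homotopy $\eta$, induces a morphism $(a,a';\eta)$ between the cones of its horizontal sides. This morphism is additive in the triple.

Let $\iota:U\to X$ be the kernel of $u_0$, and let $v:V\to Y$ be its image. Complete $u_1\iota:U\to\theta Y$ to a triangle in $\md$. This gives an exact sequence
\[0\to Y\xrightarrow{j}Y'\xrightarrow{e}Y''\to0\]
in $\mh$ with $\theta Y''=U[1]$. It also gives a morphism $b:V\to\theta Y'$ such that $X[1]=\cone(\theta(e)b)$ and $u_1[1]=(b,1;0)$. The morphism $m=jv$ is a monomorphism and $\mh$ is hereditary, so we may take $b=nm$ with $n\in\Hom_\md(Y',\theta Y')$. Choose dg representatives with $em=0$. Then
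\[Y[1]\cong\cone(e),\qquad u_0[1]=(m,0;0),\qquad Z:=\cone(m)\in\mh.\]
All these data lie in $\md$.

The map $J(Y',Y')\to J(Y',Y'')$ is surjective. So, after modifying $\xi_{Y'}$, there is a homotopy $\eta$ between $e\xi_{Y'}$ and $\xi_{Y''}\theta(e)$. No modification is needed if $\delta=0$. Let $\alpha=1+\xi_{Y'}n$, an automorphism of $Y'$ in $\mc(\Gamma)$. The composable pair $m$, $e\alpha$ yields a distinguished triangle
\[Z\xrightarrow{(1,e\alpha;0)}\cone(e\alpha m)\xrightarrow{(m,1;0)}\cone(e\alpha)\to Z[1].\]
Since $e\alpha m=e\xi_{Y'}nm$, we have isomorphisms
\[\phi=(1,\xi_{Y''};\eta nm):X[1]\to\cone(e\alpha m),\qquad(\alpha,1;0):\cone(e\alpha)\to Y[1].\]
We compute the three morphisms of the triangle under these identifications.

The second morphism becomes
\[(\alpha m,\xi_{Y''};\eta nm)=(m,0;0)+(\xi_{Y'},\xi_{Y''};\eta)\circ(nm,1;0).\]
Write $(\xi_{Y'},\xi_{Y''};\eta)=(\beta\xi_Y)[1]$ with $\beta\in\End(Y)$. Then $j\beta\xi_Y=\xi_{Y'}\theta(j)$, so $j\beta\equiv j$ modulo $J$. As $j$ is a monomorphism in $\mh$, we get $\beta\equiv1$ modulo $J$. Since $J^2=0$, the second morphism is $u[1]$. In particular, the cone of $u$ is $Z$.

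The third morphism is the suspension of $Y\xrightarrow{j}Y'\xrightarrow{\alpha^{-1}}Y'\to Z$, and $\alpha$ is the morphism $1+n$ of $\mh\ltimes J$.

The first morphism is $(1,e\xi_{Y'}n;0)+(0,e;0)$. The homotopy $\eta n$ identifies the first summand with $\phi\circ w$, where $w=(1,\theta(e)n;0):Z\to X[1]$ is a morphism of $\md$. The second summand is $\phi\circ\iota[1]\circ\xi_{Y''}^{-1}\circ\bar e$, where $\bar e:Z\to Y''=\tau U$ is induced by $e$. If $\delta=0$, the first morphism is therefore $\tau(\iota)\bar e+w:Z\to\tau X$ in $\mh\ltimes J$. Rotating the triangle proves both claims.

\smallskip
{\it Step 4: conclusion.}

The essential image of $\mh\ltimes J$ contains $\Gamma$ and is closed under shifts, cones and direct summands. So it is all of $\mc(\Gamma)$, which proves (1).

If $r_\mh(\eps)=0$, we may arrange that $\delta=0$. The same holds for the trivial deformation $\Pi$. Then $\mc(\Gamma)$ and $\mc(\Pi)\cong\mc_\X$ are both identified with $\mh\ltimes J$, with the same suspension. By Step 3, every morphism lies in a triangle which is distinguished for both structures. Hence the two structures coincide.
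\end{proof}

\subsection{Tubular type}
The induction in the next proof is adapted from \cite[Section 5]{BKL}.

\begin{lemma}\label{l:tube}
If $\X$ is tubular, then every derivation $\delta:\mh\to J$ is inner.
\end{lemma}
\begin{proof}
By \cite{LM}, every indecomposable sheaf is semistable and lies in a tube. Each tube is a $\tau$-stable uniserial abelian subcategory, and distinct tubes of the same slope are orthogonal. If $X$ and $Y$ lie in distinct tubes, then one of $\Hom(X,Y)$ and $J(X,Y)=\D\Hom(Y,\tau^2X)$ vanishes. So it suffices to treat one tube.

For each indecomposable $X$ in the tube, let $m_X:\rad X\to X$ be the inclusion of its maximal subobject in the tube. The restriction $J(X,X)\to J(\rad X,X)$ is surjective. By induction on the length, we may add an inner derivation so that $\delta(m_X)=0$ for all $X$.

We claim that $\delta(a)=0$ for every morphism $a:X\to Y$ between indecomposables, and use induction on the sum of the lengths. If $a$ is not surjective, it factors through $m_Y$, and we are done. An automorphism is the sum of a scalar and a non-surjective map. If $a$ is surjective but not invertible, then $\delta(a)m_X=\delta(am_X)=0$ by induction. As $Y$ is shorter than $X$, every map $Y\to\tau^2X$ factors through $\tau^2\rad X$. Dually, $J(X,Y)\to J(\rad X,Y)$ is injective. Hence $\delta(a)=0$.
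\end{proof}

\begin{theorem}\label{t:tubular}
The conclusion of Theorem \ref{t:odd} also holds if $\ch K=2$ and $\X$ is tubular.
\end{theorem}
\begin{proof}
Combine Proposition \ref{p:model}, Proposition \ref{p:structure}(2) and Lemma \ref{l:tube}.
\end{proof}

In view of \eqref{e:h}, this completes the proof of Theorem \ref{t:main1}(1).

\subsection{Generalized cluster categories $\mc_{(Q,W)}$}

\begin{theorem}\label{t:qp}
Let $K$ have any characteristic, and let $(Q,W)$ be a Jacobi-finite quiver with potential. If some $2$-CY tilted algebra of $\mc_{(Q,W)}$ is isomorphic to a $2$-CY tilted algebra of $\mc_\X$, then $\mc_{(Q,W)}$ is triangle equivalent to $\mc_\X$.
\end{theorem}
\begin{proof}
By Theorem \ref{t:odd}, we may assume $\ch K=2$. By Propositions \ref{p:model} and \ref{p:structure}(1), there is an equivalence of $K$-categories $\mc_{(Q,W)}\cong\mc_\X$ which respects the suspension on objects. So it preserves cluster-tilting objects. After changing $M$, we may therefore assume $J(Q,W)\cong\Lambda$. We may also assume that $(Q,W)$ is reduced. Then $Q$ is the quiver $\tilde Q_A$ of $\Lambda$.

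Give weight $0$ to the arrows of $Q_A$ and weight $1$ to the other arrows $\rho$. As $Q_A$ is acyclic, the complete path algebra $\widehat{KQ}$ is the product of its finite dimensional weight components. Choose a surjection $\widehat{KQ}\to\Lambda=A\ltimes H^0(\theta)$ which respects weights and extends the presentation of $A$. Its kernel $\mathfrak a$ is homogeneous and contains all paths of weight $\ge2$. Any two presentations of $\Lambda$ by its quiver differ by an automorphism of $\widehat{KQ}$. So, up to right equivalence, the Jacobian ideal of $W$ is $\mathfrak a$.

Write $W=W_1+W_2+\cdots$ according to weight. Setting the arrows $\rho$ equal to zero, we see that the elements $\partial_\rho W_1$ generate the ideal of relations of $A$. There are as many arrows $\rho$ as minimal relations, so these elements form a system of minimal relations. Thus $W_1$ is the potential $W_A$ of this system. Since $\mathfrak a$ is homogeneous, it contains the Jacobian ideal of $W_1$. By Lemma \ref{l:known} the two ideals have the same codimension, so they are equal.

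We remove the higher terms by the method used in \cite{DWZ} for rigid potentials. Suppose that $W=W_1+W_k+W_{k+1}+\cdots$ with $k\ge2$. Since $W_k\in\mathfrak a$, it is cyclically equivalent to a sum $\sum_xu_x\partial_xW_1$ over the arrows $x$. Here $u_x$ is parallel to $x$, and its weight exceeds that of $x$ by $k-1$. The automorphism $x\mapsto x-u_x$ cancels $W_k$ and otherwise changes only terms of weight $>k$. The successive composites of these automorphisms converge. Hence $W$ is right equivalent to $W_A$, and Lemma \ref{l:known} finishes the proof.
\end{proof}

\section{Counterexamples of wild type}\label{s:wild}

In this section $\ch K=2$ and $\X$ is wild.

\subsection{Bundles with slopes in a short interval}
For an open interval $\w\subset\mathbb R$, let $\ms_\w$ be the category of vector bundles whose Harder-Narasimhan slopes all lie in $\w$. It is closed under extensions and direct summands. The dimension count below is the familiar one for Harder-Narasimhan strata, cf.\ \cite{DLP}.

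\begin{lemma}\label{l:window}
If $\w$ is non-empty, then $\thick(\ms_\w)=\md$.
\end{lemma}
\begin{proof}
Let $\langle-,-\rangle$ be the Euler form. Vector bundles on $\X$ are parabolic bundles on $\mathbb P^1$, see \cite{CB}. The stack $\Bun_\beta$ of bundles of class $\beta$ and rank $r$ is smooth of pure dimension $-\langle\beta,\beta\rangle$. It is fibred over a stack of bundles on $\mathbb P^1$, of dimension $-r^2$, and the fibre is a product of $t$ flag varieties. The $i$-th of these parametrizes flags with at most $p_i$ subquotients, so it has dimension at most $r^2(1-1/p_i)/2$. Therefore
\begin{equation}\label{e:euler}
\langle\beta,\beta\rangle\ge-\kappa r^2/2.
\end{equation}

The stack of exact sequences of bundles with subobject of class $\beta$ and quotient of class $\gamma$ has dimension
\[-\langle\beta,\beta\rangle-\langle\gamma,\gamma\rangle-\langle\gamma,\beta\rangle=\dim\Bun_{\beta+\gamma}+\langle\beta,\gamma\rangle.\]
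A bounded family has only finitely many Harder-Narasimhan types. So, on a dense open substack of each $\Bun_\alpha$, every term $E_1\subset E$ of the Harder-Narasimhan filtration satisfies $\langle E_1,E/E_1\rangle\ge0$. Call such bundles {\it general}.

Let $p$ be the least common multiple of the weights. Let $\alpha$ be a sum of classes of the form $\sum_{j=0}^{p-1}[\tau^jL]$, with $L$ a line bundle, and let $n$ be its rank. The slopes of such classes are dense in $\mathbb R$, and $\alpha$ may be replaced by a multiple. So we can arrange that $[\mu(\alpha)-1/n,\mu(\alpha)]\subset\w$. For a bundle $E_1$ of rank $r$, the Riemann-Roch theorem \cite{GL} and Serre duality give
\begin{align*}
\langle\alpha,E_1\rangle&=nr\bigl(\mu(E_1)-\mu(\alpha)-\kappa/2\bigr),\\
\langle E_1,\alpha\rangle&=nr\bigl(\mu(\alpha)-\mu(E_1)-\kappa/2\bigr).
\end{align*}

Let $S$ be a simple sheaf. Consider the stack of exact sequences $0\to E'\to E\to S\to0$ with $E\in\Bun_\alpha$. The spaces $\Hom(E,S)$ and $\Ext^1(S,E')$ are non-zero and have constant dimension. So this stack is smooth and surjective over both $\Bun_\alpha$ and $\Bun_{\alpha-[S]}$. Hence there is such a sequence with $E$ and $E'$ both general.

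Let $E_1$ be the first Harder-Narasimhan factor of $E$, of rank $r$. By \eqref{e:euler},
\[\langle E_1,\alpha\rangle\ge\langle E_1,E_1\rangle\ge-\kappa nr/2.\]
So $\mu(E_1)\le\mu(\alpha)$, and $E$ is semistable. Now let $E_2$ be the last Harder-Narasimhan factor of $E'$, of rank $r$. Since $\dim\Ext^1(S,E_2)\le r$,
\[\langle\alpha,E_2\rangle=\langle E',E_2\rangle+\langle S,E_2\rangle\ge\langle E_2,E_2\rangle-r\ge-\kappa nr/2-r.\]
So $\mu(E_2)\ge\mu(\alpha)-1/n$. Thus $E$ and $E'$ both lie in $\ms_\w$.

It follows that $\thick(\ms_\w)$ contains every sheaf of finite length, as well as a non-zero bundle $E$. For $k\gg0$ there is an embedding $\co(-k\vec c)^n\to E$ with cokernel of finite length. Hence $\thick(\ms_\w)$ contains one line bundle, and then all of them.
\end{proof}

By Lemma \ref{l:sign}, conjugation by $\tau$ acts trivially on $\HH^1(A,\theta)$. By naturality of restriction, we get
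\begin{equation}\label{e:equiv}
\tau\,r_\ms(\eps)\,\tau^{-1}=r_{\tau\ms}(\eps)
\end{equation}
for all $\ms$ and $\eps$.

\begin{lemma}\label{l:retract}
The map $r_{\vect\X}$ has a linear left inverse $\varrho:\HH^1(\vect\X,J)\to\HH^1(A,\theta)$ such that $\varrho(\tau\delta\tau^{-1})=\varrho(\delta)$ for all $\delta$.
\end{lemma}
\begin{proof}
Let $\w$ be a non-empty open interval of length at most $\kappa$. Comparing slopes gives $\Hom(\ms_\w,\tau^{-1}\ms_\w)=0$. By Lemmas \ref{l:res} and \ref{l:window}, the map $r_{\ms_\w}$ is bijective. Put $\varrho_\w(\delta)=r_{\ms_\w}^{-1}(\delta|_{\ms_\w})$. This does not change when $\w$ is replaced by a subinterval. Since $\mathbb R$ is connected, $\varrho=\varrho_\w$ is independent of $\w$. By \eqref{e:equiv}, we have $\varrho_{\w+\kappa}(\tau\delta\tau^{-1})=\varrho_\w(\delta)$.
\end{proof}

\subsection{The counterexamples}

\begin{theorem}\label{t:wild}
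Let $\ch K=2$ and let $\X$ be wild.
\begin{enumerate}
\item Every class in the $h$-dimensional space $\Hom^1(\theta,\theta^2)$ equals $o(\Gamma)$ for some deformation $\Gamma$.
\item For every deformation $\Gamma$, the category $\mc(\Gamma)$ is an algebraic $2$-CY category with the same $2$-CY tilted algebras as $\mc_\X$.
\item $\mc(\Gamma)$ is triangle equivalent to $\mc_\X$ if and only if $o(\Gamma)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Dualizing the standard bimodule resolution of $R$, we obtain a model $\Theta$ of $\theta$ with generators in degrees $0,-1,-2$. Represent the given class by a closed bimodule map $d_1:\Theta\to\Theta^2$ of degree one. It vanishes on the generators of degree $0$. On the generators of degree $-1$ its values are boundaries, because $H^0(\theta^2)=0$. After subtracting a null-homotopic map, it vanishes on these generators too.

The remaining values of $d_1$ have degree $-1$, so they involve no generator of degree $-2$. Hence the derivation of $T_R(\Theta)$ which extends $d_1$ and kills $R$ has square zero. Thus $\Gamma=(T_R(\Theta),d_0+d_1)$ is a dg algebra with $H^0(\Gamma)=H^0(\Pi)=\Lambda$. It is the required deformation.

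(2) The category $\mc(\Gamma)$ is algebraic by construction. By Proposition \ref{p:structure}, it is $\mh\ltimes J$ with suspension $\Sigma=(1+\delta)\tau$, where $\delta$ has class $r_\mh(\eps)$ and $o(\Gamma)=\eps\otimes1_\theta$. In particular, it is $\Hom$-finite and has split idempotents. We have
\[\Sigma^2=(1+\delta+\tau\delta\tau^{-1})\tau^2.\]
By \eqref{e:equiv}, the derivation $\delta+\tau\delta\tau^{-1}$ has class $2r_\mh(\eps)=0$. So $\Sigma^2\cong\tau^2$, which is a Serre functor of the $K$-category $\mh\ltimes J=\mc_\X$. Hence $\mc(\Gamma)$ is $2$-CY. As $\Sigma$ and $\tau$ agree on objects, $\mc(\Gamma)$ and $\mc_\X$ have the same cluster-tilting objects, with the same endomorphism algebras.

(3) If $o(\Gamma)=0$, apply Lemma \ref{l:obs}(1). Conversely, let $\Phi:\mc_\X\to\mc(\Gamma)$ be a triangle equivalence. We view it as an autoequivalence of $\mh\ltimes J$ with $\Phi\tau\cong\Sigma\Phi$.

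Since $\kappa\ne0$, an indecomposable object is periodic under the suspension if and only if it has finite length. So $\Phi$ preserves the vector bundles and the sheaves of finite length. A morphism between bundles lies in $J$ if and only if it factors through a sheaf of finite length \cite[Prop 4.3]{BKL}. Hence $\Phi$ induces an autoequivalence $\bar\Phi$ of $\vect\X$, and $\bar\Phi\tau\cong\tau\bar\Phi$.

Let $s:\vect\X\to\vect\X\ltimes J$ be the composite of $\bar\Phi^{-1}$, the inclusion and $\Phi$. Then $\Sigma s\cong s\tau$, and the reduction of $s$ modulo $J$ is isomorphic to the identity. After replacing $s$ by an isomorphic functor, we have $s(a)=a+\delta'(a)$ for a derivation $\delta'$ on $\vect\X$. Then
\[\Sigma s(a)=\tau a+\delta(\tau a)+\tau\delta'(a),\qquad s\tau(a)=\tau a+\delta'(\tau a).\]
Modulo $J$, the isomorphism $\Sigma s\cong s\tau$ is a natural automorphism of $\tau$ on $\vect\X$. As in the proof of Lemma \ref{l:vanish}, it is a scalar, which we may take to be $1$. It follows that $\delta+\tau\delta'\tau^{-1}-\delta'$ is inner on $\vect\X$. Applying $\varrho$ from Lemma \ref{l:retract}, we obtain $\eps=0$.
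\end{proof}

In the cases not covered by Theorem \ref{t:main1}(1), the characteristic is two, $\X$ is wild and $h>0$. So Theorem \ref{t:wild} proves Theorem \ref{t:main1}(2). By Theorem \ref{t:qp}, none of the categories $\mc(\Gamma)$ with $o(\Gamma)\neq0$ is a generalized cluster category of a quiver with potential.

\begin{remark}
The existence of non-inner derivations can be checked by hand. Let $t\ge4$, let all $p_i\ge3$, and let $M$ be the canonical tilting object. Then $\theta=J(M,M)$ is concentrated in degree zero. Summing over vertices, arrows and relations gives
\[\sum_n(-1)^n\dim\HH^n(A,\theta)=(t-3)(2-t)+(t-2)(t-4)=2-t<0,\]
so $\HH^1(A,J(M,M))\ne0$. A non-inner derivation $\delta$ yields an autoequivalence $1+\delta$ of the $K$-category $\mc_\X$ which fixes all objects and is not isomorphic to the identity. The description of autoequivalences in \cite[Section 6]{BKL} does not appear to account for these in wild type, and we have not used it.
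\end{remark}

\end{document}
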